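\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fqs}{\FF_{q^2}}
\newcommand{\fns}{\FF_{n^2}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Subcovers of the GK-curve and plane curves]{Subcovers of the GK-curve and non-singular plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf Keywords}: Maximal curves, GK-curve, Hermitian curve, plane curves}
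\thanks{{\bf Mathematics Subject Classification (2020)}: 11G20, 14H50}

\begin{abstract}
Giulietti, Quoos and Zini found equations and genera for two families of quotients of the GK-curve over $\FF_{n^6}$, and showed that infinitely many of them are not Galois covered by the Hermitian curve. We give short proofs of these results. Their three non-covering theorems are special cases of one statement: a quotient of the GK-curve by a group of order at most $n-3$ is not covered by any non-singular plane curve. The proof needs neither the genus of the quotient nor the degree or the Galois group of a hypothetical covering.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. Curves are projective, absolutely irreducible and non-singular, and a system of equations stands for its non-singular model. A covering is a non-constant morphism. A curve of genus $g$ over $\fqs$ is $\fqs$-maximal when it has $q^2+1+2gq$ rational points. The basic example is the Hermitian curve
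$$\cH_q:\ Y^{q+1}=X^{q+1}-1 .$$
Maximality passes to subcovers defined over $\fqs$, by a theorem of Serre \cite[Prop.~6]{L}. For $q=n^3$ and $n>2$, the GK-curve $\cX$ of Giulietti and Korchm\'aros \cite{GK} is a maximal curve that does not arise from $\cH_q$ in this way. It is a cyclic cover of $\cH_n$, with a group $\Lambda$ of order $n^2-n+1$.

Quotients of $\cX$ were studied in \cite{FG,GQZ,TTT}. Giulietti, Quoos and Zini \cite{GQZ} obtained equations and genera for two families of them. They then proved in three theorems \cite[Th.~6.2--6.4]{GQZ} that infinitely many of these curves are not Galois covered by $\cH_q$. Each proof determines the degree of a possible covering, shows by a Sylow argument that the Galois group fixes a point, applies a genus formula from \cite{GSX}, and excludes the resulting Diophantine equation case by case.

Here we replace all four steps by one inequality for coverings by non-singular plane curves; see Corollary \ref{criterion}. It comes from a dimension count and the theorems of Max Noether, B\'ezout, L\"uroth and Hurwitz. Theorem \ref{main} applies it to the quotients of $\cX$, and Theorem \ref{three} recovers the three theorems of \cite{GQZ} in their whole range. The conclusion is stronger, since the covering need not be Galois or defined over $\fqs$, and its source may be any non-singular plane curve. The equations and genera are derived in Section \ref{families}, by working over a single rational subfield instead of in a tower; see Theorems \ref{equations} and \ref{genera}. No result of \cite{GQZ} is assumed.

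The closest earlier work is by Ma and Wang. In \cite[Lemmas~3.1, 3.2]{MW1} they exclude coverings by $\cH_q$ of certain covers of $\cH_n$. They represent the map to $\cH_n$ by forms of small degree and then apply L\"uroth's theorem. The same plan is followed in \cite[Sect.~1]{S} for maps between two non-singular plane curves, and we claim no novelty for it. The forms in \cite{MW1} come from the Frobenius linear equivalence of \cite{FGT}. Ours come from linear algebra, and their degree is controlled by the classical estimate behind the gaps of the L\"uroth semigroup of a plane curve \cite{GR}. We also allow any target of positive genus, given by a possibly singular plane model. This is what the present problem needs, because the natural target is a quotient of $\cH_n$.

In a later paper, Ma and Wang state that $\cH_q$ does not cover $\cX/H$ if $n\ge5$, $\Lambda\not\le H$, and the group induced by $H$ on $\cH_n$ has order $\gamma\le n/3$; see \cite[Sect.~1.4]{MW2}. That range omits the cases $(n,\gamma)=(5,2),(8,3),(11,4)$ of \cite{GQZ}, and it is contained in the range of Theorem \ref{main}; see Remark \ref{range}. Our comparison is with the statement of their result only.

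\section{A model of the GK-curve}\label{model}

Let $n$ be a power of $p$, and put
$$q=n^3,\qquad m=n^2-n+1,\qquad f(T)=\frac{T^{n-1}-1}{T-1}.$$
Thus $q+1=(n+1)m$, the integer $m$ is odd, and $f$ has $n-2$ simple roots, all different from $0$ and $1$. We work over the algebraic closure $\KK$ of $\fqs$.

The GK-curve $\cX$ has function field $\KK(x_0,y_0,z_0)$, where
$$y_0^{n+1}=x_0^n+x_0,\qquad z_0^m=y_0\,\frac{x_0^{n^2}-x_0}{x_0^n+x_0}=y_0^{n^2}-y_0 .$$
It is $\fqs$-maximal \cite[Th.~1]{GK}. We use the coordinates introduced in \cite{GQZ}. Take $\rho\in\fns$ with $\rho^n+\rho=1$, and set
$$\theta=x_0-\rho,\qquad x=1+1/\theta,\qquad y=y_0/\theta,\qquad z=-z_0/\theta .$$
Then $x^{n+1}-1=(x_0^n+x_0)/\theta^{n+1}$ and $x^{n^2}-x=-(x_0^{n^2}-x_0)/\theta^{n^2+1}$. With $t=x^{n+1}$, the equations become
\begin{equation}\label{X}
y^{n+1}=t-1,\qquad z^m=xy\,f(t).
\end{equation}
The abelian group
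$$G=\left\{(x,y,z)\mapsto(\alpha x,\beta y,\lambda z)\mid \alpha^{n+1}=\beta^{n+1}=1,\ \lambda^m=\alpha\beta\right\}$$
is defined over $\fqs$, fixes $t$, and has order $(n+1)^2m\ge[\KK(\cX):\KK(t)]$. So $\KK(\cX)/\KK(t)$ is Galois with group $G$.

Let $\Lambda\le G$ be the subgroup given by $\alpha=\beta=1$. It has order $m$, and $\cX/\Lambda=\cH_n$ has function field $\KK(x,y)=\KK(x_0,y_0)$. On $\cH_n$ the functions $x_0$ and $y_0$ have a single pole $P_\infty$, of order $n+1$ and $n$ respectively. The function $y_0^{n^2}-y_0$ has a pole of order $q$ at $P_\infty$ and a simple zero at each of the other $q$ points of $\cH_n(\fns)$. Since $q$ is prime to $m$, the covering $\cX\to\cH_n$ is totally ramified over all $q+1$ points of $\cH_n(\fns)$.

\section{Two families of Galois subcovers of $\cX$}\label{families}

Let $a$ and $b$ divide $n+1$, let $r$ divide $q+1$, and put $M=\gcd(a,b,r)$. Denote by $\cY(a,b,r)$ the curve with function field $\KK(u,v,s)$, where
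$$u=x^{(n+1)/a},\qquad v=y^{(n+1)/b},\qquad s=z^{(q+1)/r}.$$
By \eqref{X}, each generator is a radical over $\KK(t)$:
\begin{equation}\label{radicals}
u^a=t,\qquad v^b=t-1,\qquad s^r=t(t-1)f(t)^{n+1}.
\end{equation}

\begin{theorem}\label{equations}
The curve $\cY(a,b,r)$ is $\fqs$-maximal and has the irreducible equations
\begin{equation}\label{Y}
S^{r/M}=U^{a/M}V^{b/M}f(U^a)^{(n+1)/M},\qquad V^b=U^a-1 .
\end{equation}
It is the quotient of $\cX$ by a subgroup of $G$ of order $(n+1)(q+1)M/(abr)$.
\end{theorem}

\begin{proof}
The field $\KK(u,v,s)$ contains $t$, so it is the fixed field of a subgroup of $G$. Maximality follows from Serre's theorem. Equations \eqref{Y} hold by \eqref{X}, and they show that the monomials
$$u^iv^js^l,\qquad 0\le i<a,\quad 0\le j<b,\quad 0\le l<r/M,$$
span $\KK(u,v,s)$ over $\KK(t)$.

Suppose that $u^iv^js^l\in\KK(t)$ for some integers $i,j,l$. By \eqref{radicals}, its orders at $t=0$ and $t=1$ are $i/a+l/r$ and $j/b+l/r$. These are integers, so $r/M$ divides $l$; and if $l=0$, then $a\mid i$ and $b\mid j$. Hence the listed monomials are eigenvectors of $G$ with distinct characters, and they form a basis over $\KK(t)$. This proves that \eqref{Y} is irreducible and that $[\KK(u,v,s):\KK(t)]=abr/M$.
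\end{proof}

\begin{theorem}\label{genera}
The genus $g$ of $\cY(a,b,r)$ is given by
\begin{align*}
M(2g-2)={}&abr(n-1)-b\gcd(a,r)-a\gcd(b,r)\\
&-ab(n-2)\gcd(r,n+1)-\gcd(ar,br,2ab).
\end{align*}
\end{theorem}

\begin{proof}
The map $t$ is tame and Galois, of degree $N=abr/M$. By Abhyankar's lemma, its ramification index over a point is the least common multiple of the indices of the three radicals \eqref{radicals}; see \cite[Prop.~3.7.3, Th.~3.9.1]{Sti}. The last polynomial in \eqref{radicals} has degree $n^2-n$, and $\gcd(r,n^2-n)=\gcd(r,2)$. So ramification can occur only over the following $n+1$ points.
$$
\begin{array}{c|c|c}
t&\text{ramification index}&\text{size of the fibre}\\ \hline
0&\lcm(a,r)&b\gcd(a,r)/M\\
1&\lcm(b,r)&a\gcd(b,r)/M\\
\text{a root of }f&r/\gcd(r,n+1)&ab\gcd(r,n+1)/M\\
\infty&\lcm(a,b,r/\gcd(r,2))&\gcd(ar,br,2ab)/M
\end{array}
$$
By the Hurwitz formula, $2g-2$ equals $(n-1)N$ minus the total size of these fibres.
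\end{proof}

\begin{remark}\label{dictionary}
These statements contain \cite[Th.~3.2, 3.3]{GQZ}. There $d_1,d_2,d_3$ divide $n+1$ and $e$ divides $m$, and the genus is computed for $e=m$. Put $M_0=\gcd(d_1,d_2,d_3m)$. The curves $\cC_1,\cC_2,\cC_3$ of that paper correspond to $r=d_3e$ and
$$(a,b)=(d_1,d_2),\quad (d_1/M_0,d_2),\quad (d_1,d_2/M_0).$$
Three details of the statements there need adjustment. First, the equations of $\cC_1$ make sense only if $M_0\mid d_3e$; then $M=M_0$ and they are \eqref{Y}. Second, for $\cC_2$ and $\cC_3$ the first equation of \eqref{Y} appears raised to the $M$-th power. If $M>1$, as for $\cC_2$ with $n=3$ and $(d_1,d_2,d_3)=(4,2,2)$, that system splits into $M$ copies of $\cY(a,b,r)$, and one component must be taken. Third, the covering degree given for $\cC_2$ lacks a factor $M_0$.
\end{remark}

For the second family, write $n+1=c\gamma$ and $m=d\delta$, and let
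$$K_{\gamma,\delta}=\left\{(x,y,z)\mapsto(\beta^{-1}x,\beta y,\lambda z)\mid\beta^\gamma=\lambda^\delta=1\right\}\le G .$$
This group has order $\gamma\delta$ and fixes $\KK(x^\gamma,xy,z^\delta)$. Adjoining $x$ and $z$ shows that this subfield has index at most $\gamma\delta$, so it is the fixed field. Its degree over $\KK(t)$ is therefore $(n+1)cd$, and $\cX/K_{\gamma,\delta}$ has the irreducible equations
$$W^d=Vf(U^c),\qquad V^{n+1}=U^{2c}-U^c .$$
By Abhyankar's lemma again, the fibres of $t$ over $0$, $1$, a root of $f$, and $\infty$ have $c$, $c$, $c(n+1)$, and $c\gcd(2,\gamma)$ points. This gives the genus found in \cite[Sect.~5]{GQZ}:
$$2g(\cX/K_{\gamma,\delta})-2=c\left[(d-1)n^2+n-d-\gcd(2,\gamma)\right].$$

\section{Coverings by non-singular plane curves}\label{plane}

This section is valid over any algebraically closed field. Let $\cC$ be a non-singular plane curve of degree $\ell$. We write $A\cdot\cC$ for the divisor cut out by a form $A$. We use Max Noether's theorem that every section of $\cO_\cC(j)$ is the restriction of a form of degree $j$. It follows from $H^1(\PP^2,\cO(j-\ell))=0$; see \cite[Th.~III.5.1]{Ha}.

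\begin{proposition}\label{degree}
Let $\cZ$ be a curve of positive genus with a plane model of degree $\nu$, possibly singular. Then every covering $\varphi:\cC\to\cZ$ satisfies
$$\deg\varphi\ge\frac{\nu-1}{\nu^3}\,\ell^2 .$$
\end{proposition}

\begin{proof}
Let $\Phi(X_0,X_1,X_2)=0$ be the plane model; note that $\nu\ge3$. Write $\varphi=(1:f_1:f_2)$, and let $E$ be the pull-back to $\cC$ of the line $X_0=0$. Then $f_1,f_2\in\cL(E)$ and $\deg E=\nu\deg\varphi$. Put $\sigma=\ell/\nu\le\ell/3$. If the proposition fails, then
$$\deg E<\sigma(\ell-\sigma).$$

We first represent $\varphi$ by forms. The space of forms of degree $j=\lfloor\ell-\sigma\rfloor$ has dimension
$$\frac{(j+1)(j+2)}2>\frac{(\ell-\sigma)^2}2\ge\sigma(\ell-\sigma)>\deg E .$$
So some non-zero form $A_0$ of degree $j$ vanishes on the divisor $E$. It does not vanish on $\cC$, as $j<\ell$. By Noether's theorem, $f_1A_0$ and $f_2A_0$ are restrictions of forms $A_1$ and $A_2$. After dividing the three forms by their greatest common divisor, we have $\varphi=(A_0:A_1:A_2)$, where the $A_i$ have degree $h\le\ell-\sigma$ and no common factor.

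Next we show that $h<\sigma$. A general linear combination $A$ of $A_1$ and $A_2$ is coprime to $A_0$. Since $A/A_0\in\cL(E)$, both $A\cdot\cC$ and $A_0\cdot\cC$ are at least $A_0\cdot\cC-E$. As $\cC$ is non-singular, B\'ezout's theorem gives
$$h\ell-\deg E\le\sum_{P\in\cC}\dim\cO_{\cC,P}/(A,A_0)\le\sum_{P\in\PP^2}\dim\cO_{\PP^2,P}/(A,A_0)=h^2 .$$
Thus $h(\ell-h)<\sigma(\ell-\sigma)$, so $h$ lies outside the interval $[\sigma,\ell-\sigma]$. Hence $h<\sigma$.

The form $\Phi(A_0,A_1,A_2)$ vanishes on $\cC$ and has degree $h\nu<\ell$, so it is zero. Therefore $\varphi$ extends to a rational map from $\PP^2$ to $\cZ$. Restricting it to a line through two points with different images gives a covering $\PP^1\to\cZ$. This contradicts L\"uroth's theorem.
\end{proof}

\begin{corollary}\label{criterion}
Let $\cZ$ and $\nu$ be as above, and let $\cY\to\cZ$ be a covering of degree $\mu$. If $\cY$ is covered by a non-singular plane curve, then
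$$2g(\cY)-2<\frac{\nu^3}{\nu-1}\,\mu .$$
\end{corollary}

\begin{proof}
A covering $\cC\to\cY$ is a power of the Frobenius map followed by a separable covering, and a Frobenius image of $\cC$ is again a non-singular plane curve. So we may assume that $\cC\to\cY$ is separable, of degree $D$ say. The Hurwitz formula and Proposition \ref{degree} give
\[
D\,(2g(\cY)-2)\le\ell(\ell-3)<\ell^2\le\frac{\nu^3}{\nu-1}\,D\mu .\qedhere
\]
\end{proof}

\section{Quotients of $\cX$ not covered by the Hermitian curve}\label{notcovered}

Let $H$ be a subgroup of $\aut(\cX)$ that normalizes $\Lambda$. The subgroups of $G$ clearly do, and only these are needed for Theorem \ref{three}. In fact every subgroup does when $n>2$, since $\Lambda$ is then normal in $\aut(\cX)$; see \cite{GK,FG}. Put
$$\delta=|H\cap\Lambda|,\qquad\gamma=|H|/\delta .$$
Then $H$ induces on $\cH_n$ a group $\bar H$ of order $\gamma$. For $n>2$ it is defined over $\fns$, being a subgroup of $\aut(\cH_n)=\mathrm{PGU}(3,n)$.

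\begin{theorem}\label{main}
If
\begin{equation}\label{condition}
\gamma(n+2)+\delta<n^2-n+1,
\end{equation}
then $\cX/H$ is not covered over $\KK$ by any non-singular plane curve. Condition \eqref{condition} holds whenever $|H|\le n-3$.
\end{theorem}

\begin{proof}
Condition \eqref{condition} forces $n>2$ and $\gamma<n$. Let $\cY=\cX/H$, $\cZ=\cX/H\Lambda=\cH_n/\bar H$, and $\mu=m/\delta$. We have coverings of the indicated degrees:
$$
\begin{array}{ccc}
\cX&\xrightarrow{\ \gamma\delta\ }&\cY\\[2pt]
{\scriptstyle m}\big\downarrow\ \ &&\ \big\downarrow{\scriptstyle\mu}\\[2pt]
\cH_n&\xrightarrow{\ \ \gamma\ \ }&\cZ
\end{array}
$$

\emph{The curve $\cZ$ has a plane model of degree $n+1$.} Let $Q\in\cZ$ be the image of $P_\infty$. Add constants to $x_0$ and $y_0$ so that neither has a zero above $Q$. Their norms $\xi,\eta$ from $\KK(\cH_n)$ to $\KK(\cZ)$ then have pole divisors $(n+1)Q$ and $nQ$. These degrees are coprime, so $\KK(\cZ)=\KK(\xi,\eta)$, and $(1:\xi:\eta)$ gives the required model.

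\emph{The curve $\cZ$ has positive genus.} The image $\Omega$ of $\cH_n(\fns)$ in $\cZ$ consists of $\fns$-rational points. As $\gamma<n$, we have
$$|\Omega|\ge(n^3+1)/\gamma>n^2+1=|\PP^1(\fns)| .$$

\emph{The covering $\cY\to\cZ$ is totally ramified over $\Omega$.} A point of $\cX$ above $\cH_n(\fns)$ is fixed by $\Lambda$, so its orbits under $H\Lambda$ and $H$ coincide.

The last two facts and the Hurwitz formula give
$$2g(\cY)-2\ge(\mu-1)\,\frac{q+1}{\gamma}=\frac{(n+1)(m-\delta)}{\gamma}\,\mu .$$
If a non-singular plane curve covers $\cY$, then Corollary \ref{criterion} with $\nu=n+1$ yields
$$m-\delta<\frac{\gamma(n+1)^2}{n}=\gamma(n+2)+\frac\gamma n<\gamma(n+2)+1,$$
contrary to \eqref{condition}.

Finally, if $\gamma\delta\le n-3$, then $\gamma(n+2)+\delta\le\gamma\delta(n+2)+1\le n^2-n-5$.
\end{proof}

Parts (i), (ii) and (iii) below have the hypotheses of Theorems 6.2, 6.3 and 6.4 of \cite{GQZ}. By Remark \ref{dictionary}, the first two curves are the curves $\cC_1$ of that paper with $e=m$, $d_1=(n+1)/k$, and $(d_2,d_3)=(1,n+1)$ or $(n+1,1)$.

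\begin{theorem}\label{three}
Let $k$ and $\gamma$ divide $n+1$, and let $\delta$ divide $m$. None of the following curves is covered by a non-singular plane curve. In particular, none is Galois covered by $\cH_q$.
\begin{itemize}
\item[(i)] $\cY\left(\frac{n+1}k,1,q+1\right)$, where $n\ge7$ and $k<\sqrt{n+1}+1$.
\item[(ii)] $\cY\left(\frac{n+1}k,n+1,m\right)$, where $n>3$, $3\nmid\frac{n+1}k$, $k<\sqrt{n+1}+1$, and $n\ge23$ if $3\mid n+1$.
\item[(iii)] $\cX/K_{\gamma,\delta}$, in each of the cases
\begin{itemize}
\item[(a)] $n=5$, $\gamma=2$, $\delta=1$;
\item[(b)] $n\ge7$, $\gamma\le2$, $\delta\le(\sqrt{2\gamma n+1}-1)/2$;
\item[(c)] $n\ge7$, $\gamma>2$, $\gamma\delta(\gamma\delta-\delta-1)<n$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Each curve is $\cX/H$ for some $H\le G$, so it suffices to check that $|H|\le n-3$.

In (i) and (ii) we have $M=1$; for (ii), note that $\gcd(n+1,m)$ divides $3$. Hence $|H|=k$ by Theorem \ref{equations}. If $n\ge7$, then $k<\sqrt{n+1}+1<n-3$. The only other case allowed is $n=4$, $k=1$.

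In (iii) we have $|H|=\gamma\delta$. In case (a) this equals $n-3$. In case (b) it is at most $\sqrt{4n+1}-1<n-2$. In case (c), either $\gamma\delta=3$, or $\gamma\delta-\delta-1\ge2$ and so $\gamma\delta<n/2$.
\end{proof}

\begin{remark}\label{range}
For $H=1$, condition \eqref{condition} says exactly that $n>2$. If $\Lambda\not\le H$, then $\delta\le m/3$ because $m$ is odd. In that case \eqref{condition} holds when $n\ge4$ and $3\gamma\le n$, which includes the range of \cite{MW2}. It also holds when $n\ge7$ and $3\gamma\le n+1$.

On the other hand, if $\Lambda\le H\le G$, then $\cX/H$ is Galois covered by $\cH_q$. Indeed, $x=X^m$ and $y=Y^m$ embed $\KK(\cH_n)$ in $\KK(\cH_q)$, which is Galois over $\KK(t)$.
\end{remark}

\begin{remark}
The statements of \cite[Th.~6.2, 6.3]{GQZ} do not mention $e$, and their proofs take $e=m$. For any $e\mid m$, the function field of $\cC_1=\cX/H$ contains $x^k$ and one of $xy$ and $y$, so $|\bar H|\le k$. If $n\ge7$, then $k$ is a divisor of $n+1$ smaller than $(n+1)/2$, so $3k\le n+1$. If $n=4$, then $k=1$. By Remark \ref{range}, the two theorems therefore hold for precisely those $e$ for which $\Lambda\not\le H$.
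\end{remark}

\end{document}
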